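\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[hidelinks]{hyperref}

\newcommand{\mat}[1]{\mathbf{#1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Estimate}{\textnormal{\texttt{Estimate}}}
\newcommand{\Prune}{\textnormal{\texttt{Prune}}}
\newcommand{\Locate}{\textnormal{\texttt{Locate}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Kronecker Regression in Time Almost Linear in the Sparsity}
\author{Claude}
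\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Kronecker product $\mat K=\mat A^{(1)}\otimes\cdots\otimes\mat A^{(N)}$ has
exponentially many columns, so a high-order model can use only a few of them.
Fitting $k$ arbitrary columns by row sampling takes $\Omega(k^2)$ time, and the
known near-linear algorithms need special bases such as the Fourier and Walsh
bases. We show that \emph{every} Kronecker product of small orthonormal factors
admits an almost-linear algorithm. Any $k$ prescribed columns can be fitted to
additive error $\eps\norm{\mat b}^2$ in time $k^{1+o(1)}/\eps$, provided that $N$
and the factor widths are $k^{o(1)}$. This is optimal up to the $o(1)$. Given
$\ell_2$-sampling access to $\mat b$, we can also \emph{find} a near-best set of
$k$ columns in time $(k/\eps)^{1+o(1)}/\eps^2$. Neither result assumes
incoherence, and both hold for every unitary butterfly matrix, that is, for an FFT
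network with arbitrary unitary gates. Our main tool is a recursive form of
leverage score sampling in which each column has its own stopping time. We obtain
almost-linear algorithms for the steps of Tucker decomposition with a sparse core,
for least squares on any downward closed index set, and for Goldreich--Levin
learning under any product distribution.
\end{abstract}

\section{Introduction}

Tensor product bases underlie the Tucker decomposition~\cite{KB09}, multivariate
polynomial approximation~\cite{CM17}, and Fourier analysis on product spaces. In
each case one solves $\min_{\mat x}\norm{\mat K\mat x-\mat b}^2$, where
$\mat K=\mat A^{(1)}\otimes\cdots\otimes\mat A^{(N)}$ and $\mat A^{(n)}$ has size
$I_n\times R_n$. Diao et al.~\cite{DJSSW19} showed how to do this without reading
most of $\mat b$. The remaining cost depends on the number of columns
$R=R_1\cdots R_N$. Fahrbach, Fu, and Ghadiri~\cite{FFG22} identified this cost as
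the bottleneck in Tucker decomposition and made it subquadratic, reaching
$\tilde O(R^{1.626}/\eps)$ in the balanced case.

Since $R$ is exponential in $N$, no improvement of this exponent can handle
tensors of high order. One must keep a set $\Lambda$ of $k\ll R$ columns, as in
thresholded Tucker cores~\cite{BLP20} and sparse polynomial
expansions~\cite{CIV,MXC}. This destroys the product structure that fast
algorithms use. We can still sample $\tilde O(k/\eps)$ rows, but writing down the
sampled matrix takes $\Omega(k^2)$ time. If $\Lambda$ is unknown, we must also
search for it among exponentially many columns.

Sparse Fourier and Walsh transforms overcome both difficulties by hashing
frequencies, which relies on a group acting on the rows. A general Kronecker
product has no such symmetry, and its columns can be flat, spiky, or anything in
between. We show that, for additive error, no symmetry is needed. In both
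theorems the factors have orthonormal columns, $D=\max\{2,R_1,\dots,R_N\}$, and
the factors are preprocessed once in $O(\sum_n I_nR_n)$ time.

\begin{theorem}\label{thm:known}
Let $\Lambda$ be any set of $k$ columns of $\mat K$, let $\eps\in(0,1]$, and let
$h\ge1$ be an integer. Given access to the entries of $\mat b$, a randomized
algorithm returns $\tilde{\mat x}$ with
$\E\,\tilde{\mat x}=\mat K_\Lambda^*\mat b$ and
\[
 \E\,\norm{\mat K_\Lambda\tilde{\mat x}-\mat b}^2
 \le \min_{\mat x}\norm{\mat K_\Lambda\mat x-\mat b}^2+\eps\norm{\mat b}^2
\]
in time $\eps^{-1}k^{1+1/h}(ND)^{O(h)}$.
\end{theorem}

The best choice of $h$ gives time
$\eps^{-1}k\cdot 2^{O(\sqrt{\log k\,\log (ND)})}(ND)^{O(1)}$. This is
$k^{1+o(1)}/\eps$ whenever $ND=k^{o(1)}$, while $\Omega(k/\eps)$ queries are
necessary (Proposition~\ref{prop:lower}).

To find the columns we need more than entry access, since otherwise $\mat K$ could
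be the identity and $\mat b$ could have one hidden nonzero. We assume that we can
sample from a \emph{majorant} $q(i)\ge|b(i)|^2$, one index at a time
(Definition~\ref{def:majorant}). For a stored tensor, one pass over the nonzeros
provides such access with total weight $Q=\norm{\mat b}^2$. For a bounded function
on a product probability space, it comes for free.

\begin{theorem}\label{thm:unknown}
Let $k,h\ge1$ be integers and $\eps\in(0,1]$. Given access to the entries of
$\mat b$ and to a majorant of total weight $Q$, a randomized algorithm returns a
$k$-sparse vector $\tilde{\mat x}$ with
\[
 \E\,\norm{\mat K\tilde{\mat x}-\mat b}^2
 \le \min_{\norm{\mat x}_0\le k}\norm{\mat K\mat x-\mat b}^2+\eps Q
\]
in time $\eps^{-2}(k/\eps)^{1+1/h}\bigl(hND\log(2k/\eps)\bigr)^{O(h)}$.
\end{theorem}

Neither running time depends on $R$, on the number of rows, or on the coherence
of the factors. We prove both theorems for the larger class of \emph{butterflies}
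(Definition~\ref{def:butterfly}). For example, take the FFT network on $M$ inputs
and replace each gate by an arbitrary $2\times2$ unitary. Then any $k$ outputs can
be estimated in time $k\,M^{o(1)}/\eps$.

Our error is additive, as is usual in agnostic learning, whereas the error
in~\cite{FFG22} is relative. The two guarantees are equivalent up to rescaling
$\eps$ when the optimal loss is a constant fraction of $\norm{\mat b}^2$. (That
fraction is at least $0.13$ in the image experiments of~\cite{FFG22}.) For a
nearly exact fit our guarantee is weaker, and we do not obtain relative error in
almost-linear time for general $\Lambda$. See Remark~\ref{rem:relative}.

\begin{table}[t]
\centering\small
\caption{Running times for Kronecker regression, omitting factors that depend
only on $N$, $D$, and $\eps$, and logarithms. Entries marked $\Omega$ are lower
bounds on the cost of the listed method.}
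\medskip
\begin{tabular}{llll}
\toprule
Algorithm & Columns & Time & Error\\
\midrule
Fahrbach et al.~\cite{FFG22} & all $R$ & $R^{1.626}$ at best & relative\\
Leverage score sampling~\cite{CM17,MXC} & $k$ prescribed & $\Omega(k^2)$ & relative\\
This paper (Theorem~\ref{thm:known}) & $k$ prescribed & $k^{1+o(1)}$ & additive\\
\midrule
Prefix search~\cite{KM93,Bel91,SV13} & $k$ unknown & $\Omega(k^2)$ & additive\\
Choi et al.~\cite{CIV}, bounded bases & $k$ unknown & $k^5$ & in terms of the tail\\
This paper (Theorem~\ref{thm:unknown}) & $k$ unknown & $k^{1+o(1)}$ & additive\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Our Contributions and Techniques}

\begin{enumerate}
\item Section~\ref{sec:known} gives an unbiased estimator for any $k$
coefficients. Sample a row by its leverage score, revealing its indices from last
to first. As indices are revealed, the weight concentrates on fewer and fewer
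column prefixes. We stop each column as soon as its prefix holds more than an
$L/k$ fraction of the weight. The columns that stop together define a problem of
size less than $k/L$ on one slice of $\mat b$. Because they had not stopped one
step earlier, the variance grows by a factor of only about $L$. Thus $L$
repetitions of a problem $L$ times smaller suffice, up to factors in $N$ and $D$.

\item Section~\ref{sec:unknown} finds the large coefficients. We extend candidate
prefixes one index at a time, as in~\cite{KM93}, but we never estimate the total
weight of a prefix. We follow one random slice and prune all candidates at once.
A martingale assigns each large coefficient a share of the energy of that slice.
These shares bound both the probability of finding the coefficient and the damage
done by pruning.

\item Section~\ref{sec:applications} applies these algorithms to sparse Tucker
cores, to downward closed sets with non-orthogonal factors, and to learning with
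membership queries.
\end{enumerate}

\subsection{Related Work}

\paragraph{Kronecker Regression.}
The algorithms in~\cite{DSSW18,DJSSW19,FFG22} fit all columns. The closest work on
column subsets is by Malik et al.~\cite{MXC}, who sample exactly from the leverage
scores of a downward closed subset by choosing a random column and then a row
from that column (see also~\cite{CM17}). We use the same distribution. The new
ingredient is the recursion that avoids forming the sampled matrix.

\paragraph{Sparse Transforms.}
Goldreich and Levin~\cite{GL89} and Kushilevitz and Mansour~\cite{KM93} find the
large Walsh coefficients of a bounded function. Prefix search extends to product
distributions~\cite{Bel91,KB26} and to product unitaries applied to samplable
vectors~\cite{SV13}, at a cost polynomial in $k$. Near-linear time is known for
the Walsh transform~\cite{Lev93} and the one-dimensional Fourier
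transform~\cite{HIKP12}. Gilbert et al.~\cite{GGRRW} treat univariate Jacobi
polynomials. Choi, Iwen, Krahmer, and Volkmer~\cite{CIK,CIV} treat bounded product
bases. The bound in~\cite{CIV} holds for one fixed sample set, and its cost grows
as $k^5$ times the fourth power of the sup norm bound of the basis. Bringmann et
al.~\cite{BKMNYZ} recover exactly Fourier-sparse signals in any dimension in
almost-quadratic time, with a subpolynomial overhead of the same form as ours.

\paragraph{Recursive Sampling.}
Restarting a simulation when it crosses a threshold is the idea behind multilevel
splitting~\cite{KH51}, and trees of random filters play a related role in near
neighbor search~\cite{ALRW17}. The shares in Section~\ref{sec:unknown} move energy
through one block at a time, in the manner of the gate-by-gate sampler of Bravyi,
Gosset, and Liu~\cite{BGL22}.

\section{Preliminaries}

\paragraph{Notation.}
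We write $[n]=\{1,\dots,n\}$ and use $\norm{\cdot}$ for the Euclidean or Frobenius
norm. Rows are indexed by $i\in[I_1]\times\cdots\times[I_N]$ and columns by
$\alpha\in[R_1]\times\cdots\times[R_N]$. A \emph{prefix of level $n$} is an element
of $[R_1]\times\cdots\times[R_n]$. A \emph{suffix of level $n$} is an element of
$[I_{n+1}]\times\cdots\times[I_N]$. Juxtaposition denotes concatenation,
$\emptyset$ is the empty string, and subscripts such as $\alpha_{\le n}$ select
coordinates. The \emph{slice} $\mat b_w$ is the restriction of $\mat b$ to the rows
ending in $w$. We count exact arithmetic operations. Real inputs give real
outputs.

\paragraph{Butterflies.}
We allow the $n$-th factor to depend on the earlier column indices and on the
later row indices.

\begin{definition}\label{def:butterfly}
For each $n\in[N]$, prefix $\phi$ of level $n-1$, and suffix $w$ of level $n$, let
$\mat A^{\phi,w}\in\C^{I_n\times R_n}$ have orthonormal columns. The
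\emph{butterfly} with these blocks is the matrix
\[
 K(i,\alpha)=\prod_{n=1}^N A^{\alpha_{<n},\,i_{>n}}(i_n,\alpha_n).
\]
It has \emph{width} $D$, for an integer $D\ge2$, if there are probability
distributions $\nu_n$ on $[I_n]$ such that every block satisfies
\begin{equation}\label{eq:width}
 \sum_{r\in[R_n]}|A^{\phi,w}(y,r)|^2\le D\,\nu_n(y)\qquad\text{for all }y\in[I_n].
\end{equation}
\end{definition}

Summing~\eqref{eq:width} over $y$ gives $R_n\le D$. We assume that each of the
following takes $(ND)^{O(1)}$ time: reading an entry of $\mat b$ or of a block,
evaluating or sampling $\nu_n$, and sampling $y$ with probability
$|A^{\phi,w}(y,r)|^2$.

A Kronecker product has blocks $\mat A^{\phi,w}=\mat A^{(n)}$. We take $\nu_n$ to be
the leverage score distribution of $\mat A^{(n)}$, which gives width
$\max\{2,R_1,\dots,R_N\}$, and we build alias tables in $O(\sum_nI_nR_n)$ time. A
unitary FFT network on $2^N$ inputs has $I_n=R_n=D=2$ and uniform $\nu_n$. From now
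on $\mat K$ is any butterfly of width $D$.

\paragraph{Partial Coefficients.}
For a prefix and a suffix of the same level, define
\begin{equation}\label{eq:rec}
 c(\emptyset,i)=b(i),\qquad
 c(\phi r,w)=\sum_y\overline{A^{\phi,w}(y,r)}\;c(\phi,yw).
\end{equation}
The values $c(\alpha,\emptyset)$ form the vector $\mat c=\mat K^*\mat b$. Each level
of~\eqref{eq:rec} applies a block diagonal matrix with orthonormal rows. Hence
$\mat K$ has orthonormal columns, and
\begin{equation}\label{eq:bessel}
 \sum_r|c(\phi r,w)|^2\le\sum_y|c(\phi,yw)|^2,\qquad
 \sum_\phi|c(\phi,w)|^2\le\norm{\mat b_w}^2 .
\end{equation}
The second inequality follows from the first by induction on the level. Finally,
\begin{equation}\label{eq:pyth}
 \norm{\mat K\mat x-\mat b}^2=\norm{\mat b}^2-\norm{\mat c}^2+\norm{\mat x-\mat c}^2,
\end{equation}
so regression amounts to approximating $\mat c$.

\section{Row Sampling and Regression on Prescribed Columns}\label{sec:known}

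Fix an integer $L\ge1$, a level $j\ge1$, a suffix $w$ of level $j$, and a set $\Phi$
of $k\ge1$ prefixes of level $j$. Our task is to estimate $c(\alpha,w)$ for all
$\alpha\in\Phi$.

\subsection{The Stopping Rule}

A \emph{path of level $n$}, for $0\le n\le j$, is a string of row indices
$y=(y_{n+1},\dots,y_j)$. For $\alpha\in\Phi$ and a prefix $\phi$ of level $n$, let
\[
 a_\alpha(y)=\prod_{m=n+1}^{j}\overline{A^{\alpha_{<m},\,y_{>m}w}(y_m,\alpha_m)},
 \qquad
 \ell(\phi,y)=\sum_{\alpha\in\Phi:\ \alpha_{\le n}=\phi}|a_\alpha(y)|^2,
 \qquad
 p(y)=\frac1k\sum_\phi\ell(\phi,y).
\]
On the paths of each level, $p$ is a probability distribution. To sample it,
choose $\alpha\in\Phi$ uniformly and draw $y_j,y_{j-1},\dots$ in turn from the
squared entries of the corresponding block columns.

\begin{definition}
A pair $(\phi,y)$ of level $n$ is \emph{heavy} if $n=0$ or $\ell(\phi,y)>Lp(y)$. We
say $\alpha\in\Phi$ \emph{stops at} $y$ if $(\alpha_{\le n},y)$ is heavy and
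$(\alpha_{\le m},y_{>m})$ is not heavy for any $n<m\le j$. Let
$\Psi(y)=\{\alpha_{\le n}:\alpha\text{ stops at }y\}$.
\end{definition}

Nothing stops at level $j$, where $\ell(\alpha,\emptyset)=p(\emptyset)=1$. The last
index of a path can raise the weight of a prefix far above the threshold, so we
draw that index from $\nu$. Thus, for a path of level $n<j$, put
\[
 \pi(y)=\frac1j\;p(y_{>n+1})\;\nu_{n+1}(y_{n+1}).
\]
This is a probability distribution on the paths of all levels below $j$.

\begin{lemma}\label{lem:stop}
The stopping rule has the following properties, where $n$ is the level of $y$.
\begin{enumerate}
\item[(a)] For every $\alpha\in\Phi$,
$\;c(\alpha,w)=\sum_{y:\ \alpha\text{ stops at }y}a_\alpha(y)\,c(\alpha_{\le n},yw)$.
\item[(b)] If $n\ge1$, then $|\Psi(y)|<k/L$.
\item[(c)] For every $\phi\in\Psi(y)$, the sum of $|a_\alpha(y)|^2$ over all $\alpha$
that extend $\phi$ and stop at $y$ is at most $NDL\,\pi(y)$.
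\end{enumerate}
\end{lemma}

Part (a) gives an unbiased estimator, part (b) controls its cost, and part (c)
controls its variance. The proofs for this section are in Appendix~\ref{app:known}.

\subsection{Main Algorithm}

\begin{algorithm}[H]
\caption{$\Estimate(\Phi,w)$, with global parameter $L$}
\begin{algorithmic}[1]
\State If $w$ has level $0$, \Return $b(w)$
\For{$2N^2DL$ independent trials}
  \State Sample a path $y$ from $\pi$, let $n$ be its level, and set
         $\mat u\gets\mat 0\in\C^\Phi$
  \If{$\Psi(y)$ is nonempty}
    \State $\mat v\gets\Estimate(\Psi(y),yw)$
    \State $u(\alpha)\gets a_\alpha(y)\,v(\alpha_{\le n})/\pi(y)$ for each $\alpha$
           that stops at $y$
  \EndIf
\EndFor
\State \Return the average of the vectors $\mat u$
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:estimate}
The output $\tilde{\mat c}$ of $\Estimate(\Phi,w)$ satisfies
\[
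 \E\,\tilde c(\alpha)=c(\alpha,w)\quad(\alpha\in\Phi),\qquad
 \E\sum_{\alpha\in\Phi}|\tilde c(\alpha)-c(\alpha,w)|^2\le\norm{\mat b_w}^2 .
\]
For $L=\lceil k^{1/h}\rceil$, the running time is $k^{1+1/h}(ND)^{O(h)}$.
\end{theorem}

Theorem~\ref{thm:known} follows from~\eqref{eq:pyth} by averaging
$\lceil1/\eps\rceil$ runs of $\Estimate(\Lambda,\emptyset)$. The estimator is linear
in $\mat b$ and its queries are nonadaptive. Adaptivity cannot reduce the cost by
more than the subpolynomial overhead.

\begin{proposition}\label{prop:lower}
Let $k$ be a power of two and $\eps<1/32$. There is a Kronecker product with $k$
columns, $D=2$, and $N=O(\log(k/\eps))$ for which every algorithm achieving the
error bound of Theorem~\ref{thm:known} reads more than $k/(64\eps)$ entries of
$\mat b$ in the worst case.
\end{proposition}

\begin{remark}\label{rem:relative}
Running the estimator on the residual $\mat b-\mat K_\Lambda\mat x$ replaces
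$\norm{\mat b}^2$ in the error bound by the current loss. Iterating would give
relative error, but it requires the entries of $\mat K_\Lambda\mat x$ at the sampled
rows. We do not know how to compute these in almost-linear time for general
$\Lambda$. For \emph{arbitrary} rows of a Fourier matrix, high-precision
evaluation is as hard as Orthogonal Vectors~\cite{BKMNYZ}.
\end{remark}

\section{Sparse Kronecker Regression}\label{sec:unknown}

We now find the columns. The proofs for this section are in
Appendix~\ref{app:unknown}.

\begin{definition}\label{def:majorant}
A \emph{majorant} is a function $q$ on the rows with $q(i)\ge|b(i)|^2$. For a suffix
$w$, let $q(w)$ be the sum of $q$ over the rows ending in $w$. The \emph{total
weight} is $Q=q(\emptyset)>0$. Access to $q$ means that in $(ND)^{O(1)}$ time we can
evaluate $q(w)$ and draw a \emph{random child} $yw$ of $w$, where the single index
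$y$ has probability $q(yw)/q(w)$.
\end{definition}

We only visit suffixes with $q(w)>0$. The \emph{mass} of a prefix $\phi$ at such a
suffix is $Z(\phi,w)=|c(\phi,w)|^2/q(w)$. Writing $\E_y$ for the average over a
random child, \eqref{eq:bessel} gives
\begin{equation}\label{eq:mass}
 \sum_\phi Z(\phi,w)\le1,\qquad \sum_rZ(\phi r,w)\le\E_y\,Z(\phi,yw).
\end{equation}

\subsection{Pruning}

Theorem~\ref{thm:estimate} lets us shorten a whole list of candidates at once.

\begin{lemma}\label{lem:prune}
For $\theta,\gamma\in(0,1)$, there is a procedure $\Prune(\Phi,w,\theta,\gamma)$ that
returns at most $32/\theta$ elements of $\Phi$ in time
$\gamma^{-1}(1+|\Phi|)^{1+1/h}(ND)^{O(h)}$. The discarded elements $\phi$ with
$Z(\phi,w)>\theta/2$ have expected total mass at most $\gamma$.
\end{lemma}

This lemma bounds only the total mass discarded. A prefix of small mass in one
slice could be shared by many of the coefficients we want, so we need a way to
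charge their loss to that prefix.

\subsection{Shares}

\begin{lemma}\label{lem:shares}
Fix a suffix $w$ of level $j$. There are numbers $g_\alpha(u)\ge0$, indexed by the
prefixes $\alpha$ of level $j$ and the suffixes $u$ ending in $w$, such that:
\begin{enumerate}
\item[(a)] $g_\alpha(w)=Z(\alpha,w)$, and $\E_y\,g_\alpha(yu)=g_\alpha(u)$ whenever $u$
has positive level;
\item[(b)] for $\phi$ and $u$ of level $m\le j$,
$\;\sum_{\alpha:\ \alpha_{\le m}=\phi}g_\alpha(u)\le Z(\phi,u)$.
\end{enumerate}
\end{lemma}

The algorithm never computes these shares. By (a), the share of $\alpha$ is a
martingale along a random sequence of children. At least half of its value comes
from sequences on which it grows by a factor of $L$, or reaches level $1$, before
it halves. If it grows, then by (b) a recursive call with a larger threshold can
find the prefix of $\alpha$. We then extend that prefix back along the sequence. A
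share may also grow by a rare large jump. To catch such jumps we try many children
and give the $t$-th one a threshold $t$ times larger, which costs a harmonic sum.

\subsection{Main Algorithm}

\begin{algorithm}[H]
\caption{$\Locate(w,\theta,\eta)$, with global integer parameter $L\ge2$}
\textbf{Input:} suffix $w$ of level $j\ge1$, threshold $\theta\in(0,1)$, error
$\eta\in(0,1)$
\begin{algorithmic}[1]
\State $H\gets1+\ln(1/\theta)$,\quad $s\gets\lceil16LN\ln(4/\eta)\rceil$,\quad
       $\gamma\gets\eta/(128LN^2)$,\quad $\eta'\gets\eta/(64NH)$
\For{$s$ independent trials}
  \State Choose $n\in[j]$ uniformly
  \State Set $w_j\gets w$, and for $m=j,\dots,n+1$ let $w_{m-1}$ be a random child
         of $w_m$
  \If{$n=1$}
    \State Let $\Phi$ consist of the empty prefix
  \Else
    \State Draw an independent random child $u_t$ of $w_n$ for each integer
           $1\le t<1/(L\theta)$
    \State $\Phi\gets\bigcup_t\Locate(u_t,\,tL\theta,\,\eta')$
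  \EndIf
  \For{$m=n,\dots,j$}
    \State $\Phi\gets\Prune(\Phi\times[R_m],\,w_m,\,\theta,\,\gamma)$
  \EndFor
\EndFor
\State Let $\Omega$ be the union of the final sets $\Phi$ of all trials
\State \Return $\Prune(\Omega,w,\theta,\eta/4)$
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:locate}
$\Locate(w,\theta,\eta)$ returns at most $32/\theta$ prefixes. The prefixes $\alpha$
with $Z(\alpha,w)>\theta$ that it omits have expected total mass at most $\eta$. For
$L=\lceil\theta^{-1/h}\rceil$, its running time is
\[
 \eta^{-1}\theta^{-1-3/h}\Bigl(hND\log\frac{2}{\theta\eta}\Bigr)^{O(h)} .
\]
\end{theorem}

To prove Theorem~\ref{thm:unknown}, we call $\Locate$ with threshold $\eps/(3k)$,
estimate the coefficients it returns, and keep the $k$ largest.

\section{Applications to Tucker Decomposition and Learning}\label{sec:applications}

For brevity, assume in this section that $ND/\eps=k^{o(1)}$. The proofs are in
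Appendix~\ref{app:applications}.

\paragraph{Core Tensor and Factor Matrix Updates.}
Consider the Tucker loss
$\norm{\mathcal X-\mathcal G\times_1\mat A^{(1)}\cdots\times_N\mat A^{(N)}}^2$ for a
real tensor $\mathcal X$, factors with orthonormal columns, and a core $\mathcal G$
with at most $k$ nonzeros. Both steps of alternating minimization can be carried
out with no dependence on $R$.

\begin{corollary}\label{cor:tucker}
After preprocessing $\mathcal X$ in $\tilde O(N\cdot\mathrm{nnz}(\mathcal X))$ time
and the factors in $O(\sum_nI_nR_n)$ time:
\begin{itemize}
\item the core, including its support, can be optimized to expected additive error
$\eps\norm{\mathcal X}^2$ in time $k^{1+o(1)}$;
\item the factor $\mat A^{(n)}$ can be optimized to expected additive error
$\eps\norm{\mathcal X}\norm{\mathcal G}$ in time $I_nk^{1+o(1)}$.
\end{itemize}
\end{corollary}

\paragraph{Downward Closed Sets.}
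A set of columns is \emph{downward closed} if decreasing any coordinate of a member
gives another member. Total degree sets and hyperbolic crosses are examples. For
such sets the factors need not be orthonormal.

\begin{corollary}\label{cor:lowersets}
Let the factors have full column rank, and let $\Lambda$ be downward closed with
$|\Lambda|=k$. Then $\min_{\mat x}\norm{\mat K_\Lambda\mat x-\mat b}^2$ can be solved
to expected additive error $\eps\norm{\mat b}^2$ in time
$O(\sum_nI_nR_n^2)+k^{1+o(1)}$.
\end{corollary}

\paragraph{Product Distributions.}
The last application is an almost-linear Goldreich--Levin algorithm whose cost
does not depend on how biased the distribution is.

\begin{corollary}\label{cor:learning}
Let $\mu$ be a given product distribution on $[D]^N$, and fix an orthonormal
product basis of $L^2(\mu)$. Given membership queries to $f:[D]^N\to[-1,1]$, we can
find in time $k^{1+o(1)}$ a combination $\tilde f$ of $k$ basis functions such that
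$\E\norm{f-\tilde f}_{L^2(\mu)}^2$ is within $\eps$ of the least error of any such
combination.
\end{corollary}

\appendix

\section{Missing Analysis from Section~\ref{sec:known}}\label{app:known}

\begin{proof}[Proof of Lemma~\ref{lem:stop}]
(a) Start from the single term $a_\alpha(\emptyset)\,c(\alpha,w)$. Whenever a term
$a_\alpha(y)\,c(\alpha_{\le n},yw)$ has $(\alpha_{\le n},y)$ not heavy, we have
$n\ge1$, and \eqref{eq:rec} rewrites the term as
\[
 \sum_{y_n}a_\alpha(y_ny)\,c(\alpha_{\le n-1},y_nyw).
\]
The process ends because every pair of level $0$ is heavy. The remaining terms are
indexed exactly by the paths at which $\alpha$ stops.

(b) Suppose $\Psi(y)$ is nonempty. Each $\phi\in\Psi(y)$ has $\ell(\phi,y)>Lp(y)$,
and these values sum to at most $kp(y)$. Hence $p(y)>0$ and $|\Psi(y)|<k/L$.

(c) Let $y'=y_{>n+1}$. If $\alpha_{\le n+1}=\phi r$, then
\[
 |a_\alpha(y)|^2=|A^{\phi,y'w}(y_{n+1},r)|^2\,|a_\alpha(y')|^2 .
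\]
If some such $\alpha$ stops at $y$, then $(\phi r,y')$ is not heavy, so
$\ell(\phi r,y')\le Lp(y')$. Grouping by $r$ and using~\eqref{eq:width}, the sum in
(c) is at most
\[
 Lp(y')\sum_r|A^{\phi,y'w}(y_{n+1},r)|^2\le DL\,p(y')\,\nu_{n+1}(y_{n+1})
 =jDL\,\pi(y).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:estimate}]
We prove the first two claims by induction on $j$. At level $0$ the output is exact.

\textbf{Mean.} By Lemma~\ref{lem:stop}(c), a path with $\pi(y)=0$ contributes zero
to the sum in Lemma~\ref{lem:stop}(a). The recursive call is unbiased by induction,
so that sum equals $\E\,u(\alpha)$.

\textbf{Variance.} By induction and~\eqref{eq:bessel}, the recursive call satisfies
$\E[\norm{\mat v}^2\mid y]\le2\norm{\mat b_{yw}}^2$. Group the coordinates of
$\mat u$ by their prefix in $\Psi(y)$. Lemma~\ref{lem:stop}(c) gives
$\norm{\mat u}^2\le NDL\,\norm{\mat v}^2/\pi(y)$. Therefore
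\[
 \E\norm{\mat u}^2\le 2NDL\sum_y\norm{\mat b_{yw}}^2\le2N^2DL\,\norm{\mat b_w}^2,
\]
because the paths of each of the $j$ levels partition the slice $\mat b_w$.
Averaging $2N^2DL$ independent trials gives the claimed variance.

\textbf{Running time.} Sort $\Phi$ lexicographically by radix sort. The sets passed
to recursive calls inherit this order. One scan per level computes all values of
$a_\alpha$, $\ell$, and $p$ along the sampled path. So a trial costs
$|\Phi|(ND)^{O(1)}$, including a recursive call of level $0$ but excluding one of
positive level.

By Lemma~\ref{lem:stop}(b), a call of positive level at recursion depth $d\ge1$ has
fewer than $k/L^d$ prefixes. Since $L^h\ge k$, such calls have $d<h$. There are at
most $(2N^2DL)^{d+1}$ trials at depth $d$. The total time is at most
\[
 (ND)^{O(1)}\sum_{d=0}^{h-1}(2N^2DL)^{d+1}\frac{k}{L^d}=kL\,(ND)^{O(h)}.\qedhere
\]
\end{proof}

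\begin{proof}[Proof of Proposition~\ref{prop:lower}]
This is the usual lower bound for estimating $k$ means. Let $\sigma^2=32\eps<1$, and
let $M$ be the least power of two with $M\ge2/\sigma^2$. Take $\log_2k$ factors equal
to the $2\times2$ identity and $\log_2M$ factors equal to $(1,1)^\top/\sqrt2$. The
columns of $\mat K$ are the normalized indicators of $k$ disjoint groups of $M$ rows.
Give each group an independent $\mathcal N(0,\sigma^2)$ mean, and add independent
$\mathcal N(0,1)$ noise to each entry. Then $\E\norm{\mat b}^2<2kM$.

Fix the random bits of an algorithm making at most $k/(64\eps)=k/(2\sigma^2)$
queries, and condition on its transcript. At least $k/2$ groups have been queried
in $t\le1/\sigma^2\le M/2$ distinct entries. The mean of such a group has conditional
variance $(\sigma^{-2}+t)^{-1}\ge\sigma^2/2$. Its coefficient therefore has
conditional variance at least
\[
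 \frac{(M-t)^2}{M}\cdot\frac{\sigma^2}{2}\ge\frac{M\sigma^2}{8}.
\]
By~\eqref{eq:pyth}, the expected excess loss is at least
$kM\sigma^2/16=2\eps kM>\eps\,\E\norm{\mat b}^2$. Averaging over the random bits, the
guarantee fails for some $\mat b$.
\end{proof}

\section{Missing Analysis from Section~\ref{sec:unknown}}\label{app:unknown}

\subsection{Pruning and Shares}

\begin{proof}[Proof of Lemma~\ref{lem:prune}]
We may assume $\Phi$ is nonempty. Let $v(\phi)=c(\phi,w)/\sqrt{q(w)}$ for
$\phi\in\Phi$, so that $|v(\phi)|^2=Z(\phi,w)$ and $\norm{\mat v}\le1$. Average
$\lceil4/\gamma\rceil$ runs of $\Estimate$, with its own parameter
$\lceil|\Phi|^{1/h}\rceil$, and divide by $\sqrt{q(w)}$. This gives
$\tilde{\mat v}=\mat v+\mat e$ with $\E\norm{\mat e}^2\le\gamma/4$. If
$\norm{\tilde{\mat v}}>2$, return nothing. Otherwise return all $\phi$ with
$|\tilde v(\phi)|^2\ge\theta/8$. There are at most $32/\theta$ of them.

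In the first case $\norm{\mat e}>1$, so the discarded mass is at most
$\norm{\mat e}^2$. In the second case a discarded $\phi$ with $Z(\phi,w)>\theta/2$ has
$|\tilde v(\phi)|<|v(\phi)|/2$, and hence $Z(\phi,w)\le4|e(\phi)|^2$. In both cases the
mass in question is at most $4\norm{\mat e}^2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:shares}]
Set $g_\alpha(w)=Z(\alpha,w)$, so (b) holds at level $j$. Suppose the shares are
defined and satisfy (b) at a suffix $u$ of level $m\ge1$. For $\phi$ of level $m-1$,
let $\bar Z=\E_yZ(\phi,yu)$. By (b) and~\eqref{eq:mass},
\begin{equation}\label{eq:share}
 \sum_{\alpha:\ \alpha_{<m}=\phi}g_\alpha(u)\le\sum_rZ(\phi r,u)\le\bar Z .
\end{equation}
If $\bar Z>0$, define $g_\alpha(yu)=g_\alpha(u)\,Z(\phi,yu)/\bar Z$ for each $\alpha$
extending $\phi$. Then (a) is immediate, and (b) at $yu$ follows
from~\eqref{eq:share}. If $\bar Z=0$, all these $g_\alpha(u)$ vanish
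by~\eqref{eq:share}, and we set $g_\alpha(yu)=0$.
\end{proof}

\subsection{Main Algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:locate}]
The size bound follows from Lemma~\ref{lem:prune}. We bound the omitted mass by
induction on $j$. Recursive calls have smaller level, and there are none when
$j=1$.

Write $z_\alpha=Z(\alpha,w)$, and call $\alpha$ a \emph{target} if $z_\alpha>\theta$. A
trial \emph{favors} a target $\alpha$ if
\begin{enumerate}
\item[(i)] $z_\alpha/2<g_\alpha(w_m)<Lz_\alpha$ for all $n\le m\le j$, and
\item[(ii)] either $n=1$, or $g_\alpha(u_t)\ge tLz_\alpha$ for some $t$.
\end{enumerate}

\textbf{A trial favors each target with probability at least $1/(8LN)$.}
Fix a target $\alpha$, and consider a full sequence of random children
$w_j,\dots,w_1$. Let $E_n$ be the event that (i) holds for $n$. Note that $E_j$ always
holds. For $n\ge2$, define
\[
 G_n=\frac{g_\alpha(w_{n-1})}{Lz_\alpha},\qquad
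 \mu_n=\E\bigl[G_n\mathbf 1\{G_n\ge1\}\mid w_n\bigr].
\]
Stop the martingale $g_\alpha(w_j),g_\alpha(w_{j-1}),\dots$ when it leaves the interval
$(z_\alpha/2,Lz_\alpha)$ or reaches level $1$. Optional stopping gives
\[
 z_\alpha\le\frac{z_\alpha}{2}+Lz_\alpha\Pr(E_1)
 +Lz_\alpha\sum_{n=2}^j\E[\mathbf 1_{E_n}\mu_n].
\]
The three terms account for leaving below, never leaving, and leaving above. Hence
\begin{equation}\label{eq:optional}
 \Pr(E_1)+\sum_{n=2}^j\E[\mathbf 1_{E_n}\mu_n]\ge\frac1{2L}.
\end{equation}
Every share is at most $1$, so $G_n<1/(L\theta)$. It follows that
\[
 \sum_{1\le t<1/(L\theta)}\Pr(G_n\ge t\mid w_n)
 =\E\bigl[\lfloor G_n\rfloor\mid w_n\bigr]\ge\mu_n/2 .
\]
On $E_n$ we have $\mu_n\le g_\alpha(w_n)/(Lz_\alpha)<1$. The children $u_t$ are
independent given $w_n$. So, on $E_n$, condition (ii) holds with conditional
probability at least $1-e^{-\mu_n/2}\ge\mu_n/4$. Since $n$ is uniform on $[j]$,
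\eqref{eq:optional} proves the claim.

\textbf{Little favored mass is lost.}
Suppose a trial favors $\alpha$ but its final set omits $\alpha$. Then one of the
following happens.

First, we may have $n\ge2$ and, for some $t$ as in (ii), the call at $u_t$ omits
$\alpha_{<n}$. By Lemma~\ref{lem:shares}(b), this prefix has mass at least
$g_\alpha(u_t)>tL\theta$, so it is a target of that call. Moreover
$z_\alpha\le g_\alpha(u_t)/(tL)$. Applying Lemma~\ref{lem:shares}(b) again, the sum of
$z_\alpha$ over all $\alpha$ lost in this way at $u_t$ is at most $1/(tL)$ times the
target mass omitted by that call. By induction, the expected total over all $t$ is
at most $H\eta'/L$.

Second, for some $m\ge n$, the prefix $\alpha_{\le m}$ may be passed to $\Prune$ at
$w_m$ and discarded. Its mass is at least $g_\alpha(w_m)>\theta/2$, and
$z_\alpha<2g_\alpha(w_m)$. By Lemma~\ref{lem:shares}(b), the sum of $z_\alpha$ over all
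$\alpha$ lost at this step is at most twice the mass counted in
Lemma~\ref{lem:prune}. Each call to $\Prune$ uses fresh randomness, so the expected
total over all $m$ is at most $2N\gamma$.

Let $f_\alpha$ be the probability that a trial favors the target $\alpha$ and loses
it. We have shown that
\[
 \sum_\alpha z_\alpha f_\alpha\le\frac{H\eta'}{L}+2N\gamma=\frac{\eta}{32LN}.
\]
Thus the targets with $f_\alpha>1/(16LN)$ have total mass at most $\eta/2$. Every other
target survives a trial with probability at least $1/(16LN)$, so it is missing from
$\Omega$ with probability at most $e^{-s/(16LN)}\le\eta/4$. These targets have total
mass at most $1$. The last call to $\Prune$ loses expected target mass at most
$\eta/4$. The three contributions sum to at most $\eta$.

\textbf{Running time.}
Let $\theta$ and $\eta$ be the parameters of the outermost call, and let
$B=hND\log(2/(\theta\eta))$. A call at depth $d$ has threshold in $[L^d\theta,1)$, so
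$d<h$. In every call we therefore have $H\le B^{O(1)}$, an error parameter of at least
$\eta B^{-O(h)}$, and $s\le LB^{O(1)}$.

Let $W_d$ be the sum of the reciprocals of the thresholds of all calls at depth $d$.
Then $W_0=1/\theta$. A call with threshold $\tau$ contributes at most $sH/(L\tau)$ to
the next sum, so $W_{d+1}\le B^{O(1)}W_d$.

Within its trials, such a call runs $\Prune$ at most $sN$ times, each time on at most
$32DH/\tau$ prefixes and with $1/\gamma\le LB^{O(h)}/\eta$. It then runs $\Prune$ once
on at most $32s/\tau$ prefixes. Since $\tau^{-1/h}\le L$, Lemma~\ref{lem:prune} bounds
its work outside recursive calls by $\tau^{-1}L^3B^{O(h)}/\eta$. Summing over all calls
gives $\theta^{-1}L^3B^{O(h)}/\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unknown}]
Scale so that $Q=1$, and hence $\norm{\mat c}\le1$. Let $T$ index the $k$ largest
entries of $\mat c$ in absolute value (all entries if $k>R$). Let
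$\Lambda=\Locate(\emptyset,\eps/(3k),\eps/3)$. Then $|\Lambda|\le96k/\eps$, and
Theorem~\ref{thm:locate} gives
\[
 \E\norm{\mat c_{T\setminus\Lambda}}^2\le k\cdot\frac{\eps}{3k}+\frac\eps3=\frac{2\eps}3 .
\]
Average runs of $\Estimate$ to get $\tilde{\mat c}=\mat c_\Lambda+\mat e$, supported on
$\Lambda$, with $\E\norm{\mat e}^2\le(\eps/24)^2$. Let $\tilde{\mat x}$ keep the $k$
largest entries of $\tilde{\mat c}$. Then
\[
 \norm{\tilde{\mat x}-\mat c_\Lambda}
 \le\norm{\mat e}+\norm{\tilde{\mat x}-\tilde{\mat c}}
 \le\norm{\mat e}+\norm{\tilde{\mat c}_{\Lambda\setminus T}}
 \le2\norm{\mat e}+\norm{\mat c_{\Lambda\setminus T}} .
\]
Squaring and adding the energy of $\mat c$ outside $\Lambda$ yields
\[
 \norm{\tilde{\mat x}-\mat c}^2\le\norm{\mat c-\mat c_T}^2
 +\norm{\mat c_{T\setminus\Lambda}}^2+4\norm{\mat e}+4\norm{\mat e}^2 .
\]
The last three terms have total expectation at most $\eps$. By~\eqref{eq:pyth},
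$\mat c_T$ is an optimal $k$-sparse solution and the error bound follows. For the
running time, apply Theorems~\ref{thm:estimate} and~\ref{thm:locate} with $3h$ in place
of $h$.
\end{proof}

\section{Missing Analysis from Section~\ref{sec:applications}}\label{app:applications}

In each proof, let $h$ grow slowly enough with $k$ that all overheads are $k^{o(1)}$.

\begin{proof}[Proof of Corollary~\ref{cor:tucker}]
Store the nonzeros of $\mathcal X$ in a trie keyed by $i_N,\dots,i_1$. At each node
keep the squared norm of its slice, together with a hash table and an alias table
for its children. This gives access to the entries and to a majorant with
$Q=\norm{\mathcal X}^2$. The core update is then Theorem~\ref{thm:unknown}.

For the factor update, let $\mat X_{(n)}$ and $\mat G_{(n)}$ be the mode-$n$ unfoldings,
and let $\mat K$ be the Kronecker product of the other factors. Let $\Lambda$ index the
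at most $k$ nonzero columns of $\mat G_{(n)}$, let $\mat G$ consist of those columns,
and put $\mat C=\mat X_{(n)}\mat K_\Lambda$. If $\mat A$ has orthonormal columns, its
loss is
\[
 \norm{\mathcal X}^2+\norm{\mathcal G}^2-2\langle\mat C,\mat A\mat G\rangle .
\]
Apply Theorem~\ref{thm:known} to each of the $I_n$ rows of $\mat X_{(n)}$ to obtain
$\tilde{\mat C}$ with $\E\norm{\tilde{\mat C}-\mat C}^2\le(\eps/4)^2\norm{\mathcal X}^2$.
Let $\tilde{\mat A}$ be a polar factor of $\tilde{\mat C}\mat G^\top$, which maximizes
$\langle\tilde{\mat C},\mat A\mat G\rangle$. This takes $O(I_nk+I_nR_n^2)$ further
operations, counting the SVD at its usual cost. Compared with an optimal $\mat A$,
the excess loss is
\[
 2\langle\mat C,(\mat A-\tilde{\mat A})\mat G\rangle
 \le2\langle\mat C-\tilde{\mat C},(\mat A-\tilde{\mat A})\mat G\rangle
 \le4\norm{\mat C-\tilde{\mat C}}\,\norm{\mathcal G}.
\]
Taking expectations completes the proof.
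\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lowersets}]
As in~\cite{MXC}, compute thin QR decompositions
$\mat A^{(n)}=\mat U^{(n)}\mat T^{(n)}$ and let $\mat U=\bigotimes_n\mat U^{(n)}$. Each
mode-$n$ fiber of $\Lambda$ is an initial segment of $[R_n]$. So applying the upper
triangular matrix $\mat T^{(n)}$ in mode $n$ is a bijection on the vectors supported in
$\Lambda$, and $\mat K_\Lambda$ and $\mat U_\Lambda$ have the same column space. Apply
Theorem~\ref{thm:known} to $\mat U_\Lambda$. Then undo the triangular maps one mode at
a time by back substitution along fibers, in $k(ND)^{O(1)}$ time.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:learning}]
Let $\mu_n$ be the marginals and $\chi_{n,r}$ the univariate basis functions. Set
$A^{(n)}(y,r)=\sqrt{\mu_n(y)}\,\chi_{n,r}(y)$ and $b(i)=\sqrt{\mu(i)}\,f(i)$. The factors
have orthonormal columns, and $\norm{\mat K\mat x-\mat b}$ is the $L^2(\mu)$ error of the
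expansion with coefficients $\mat x$. Since $|f|\le1$, the product distribution $\mu$ is
a majorant with $Q=1$. Now apply Theorem~\ref{thm:unknown}.
\end{proof}

\end{document}
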